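\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\mathtt d}
\newcommand{\gen}{\overline{\mathtt d\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
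\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vel}{vel}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}

\begin{document}

\title{On Differentiable Vectors for\\
Representations of Arbitrary Fr\'echet--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $C^k$-vectors of every continuous representation of
every Fr\'echet--Lie group on a locally convex space. A vector is $C^k$ if
and only if its orbit map has an expansion of order $k$ at the identity
along each ray of a single chart. For unitary representations it suffices
to test one positive definite function. If the group has a smooth
exponential function, then the $C^k$-vectors are the H\"older vectors in
the domains of the $k$-th powers of all infinitesimal generators.

We also show that the H\"older condition cannot be omitted, so that Neeb's
description of the $C^k$-vectors of Banach--Lie groups by generators alone
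fails for Fr\'echet--Lie groups. There exists a contractible nuclear
Fr\'echet--Lie group with a smooth exponential function and a non-trivial
continuous character which is trivial on all smooth one-parameter groups.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Consider a Lie group $G$ with locally convex Lie algebra $\g$ and a
representation $\pi$ of $G$ on a locally convex space $V$ which is
{\it continuous}, in the sense that the action map $G\times V\to V$ is
continuous. We denote by $V^k$ the space of {\it $C^k$-vectors}, that is,
of those $v$ whose orbit map $\pi^v(g)=\pi(g)v$ is $C^k$. If $G$ has a
smooth exponential function, then every $x\in\g$ has an infinitesimal
generator $\gen(x)$, and $V^k$ lies in the common domain $\cD^k_\g$ of all
products of $k$ generators. Neeb proved in \cite[Thms.~8.5, 9.4]{Ne10} that
\begin{equation}\label{eq:neeb}
V^k=\cD^k_\g
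\end{equation}
if $G$ is a Banach--Lie group and $V$ is a Banach space. Thus a condition
at one point, along a fixed family of curves and without any uniformity,
forces differentiability on the whole group. This raises two questions:
\begin{description}
\item[\rm(1)] Is there a criterion of this kind for all continuous
representations of all Fr\'echet--Lie groups?
\item[\rm(2)] Does the equality $V^k=\cD^k_\g$ itself hold for all
Fr\'echet--Lie groups with a smooth exponential function?
\end{description}
We show that the answer to the first question is positive and that the
answer to the second one is negative.

The closest earlier results need further hypotheses on $G$ or on $\pi$.
Building on work of I.~and D.~Belti\c{t}\u{a} \cite{BB11}, Neeb and
Salmasian \cite{NS13} showed that $x\mapsto\gen(x)v$ is linear for
$v\in\cD^1_\g$ if $G$ satisfies the Trotter product formula. This formula
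holds in all locally $\mu$-convex groups with an exponential function
\cite{Ha20}. In \cite{NS13}, equality \eqref{eq:neeb} is derived for
locally exponential Fr\'echet--Lie groups and metrizable $V$. Neeb,
Salmasian and Zellner \cite[Thm.~1.1]{NSZ17} obtained it when $\g$ is
metrizable and Baire, $V$ is metrizable and integral complete, and the
weak-$*$ $C^1$-vectors of the dual representation separate the points
of~$V$.

Section~\ref{sec:2} fixes the notation. In Section~\ref{sec:3} we prove the
main result (Theorem~\ref{thm:main}). Its only hypothesis on $G$ is that
$\g$ is a Baire space. If $\kappa$ is any local parametrization of $G$ with
$\kappa(0)=\1$, then $v\in V^k$ if and only if, for every $x\in\g$, there
are $a_j(x)\in V$ with
\[ \pi(\kappa(tx))v=v+ta_1(x)+\cdots+t^ka_k(x)+o(t^k)
   \quad\mbox{ for }\quad t\to0^+. \]
Nothing is assumed about the dependence on $x$, and for complete $V$ a
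non-meagre set of directions suffices. For Banach--Lie groups, and more
generally for locally exponential ones, we may take $\kappa=\exp_G$. This
recovers \eqref{eq:neeb} and its extension in \cite{NS13}, now without
metrizability of $V$ and without mixed products of generators. For an
arbitrary smooth exponential function we obtain
\[ V^k=V^{\rm H}\cap\bigcap_{x\in\g}\cD\big(\gen(x)^k\big), \]
where $V^{\rm H}$ consists of the vectors whose orbit map satisfies a
H\"older condition at~$\1$, with arbitrarily small exponent
(Corollary~\ref{cor:exp}). The proof applies Baire's Theorem to finite
differences and uses no product formula. Example~\ref{ex:lf} shows that the
theorem does not extend to nuclear LF-spaces. Precursors of these
statements are the theory of Peano derivatives of one-parameter semigroups
\cite[\S2.2]{BuB67}, Goodman's description of smooth vectors by powers of
generators in finite dimensions \cite{Go69}, and Gl\"ockner's theorem that
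H\"older continuous homomorphisms of Lie groups are smooth \cite{Gl05}.

Section~\ref{sec:4} deals with unitary representations. By
\cite[Thm.~7.2]{Ne10}, a vector $v$ is smooth if
$\pi^{v,v}(g)=\langle\pi(g)v,v\rangle$ is smooth near~$\1$. For continuous
representations and Baire Lie algebras we show that expansions of this
function at $\1$ along lines suffice, with order $2k$ corresponding to
$C^k$-vectors (Theorem~\ref{thm:unitary}).

Sections~\ref{sec:5} and \ref{sec:6} answer the second question. We
construct two contractible nuclear Fr\'echet--Lie groups with smooth
exponential functions, each with a continuous unitary representation on
$V=\C$ for which $\cD^\infty_\g=V$ and $V^1=\{0\}$
(Corollary~\ref{cor:counter}). In the first example $x\mapsto\gen(x)$ is
not additive, and in the second one all generators vanish. Hence the
additional hypotheses in \cite{NS13} and \cite{NSZ17} cannot simply be
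deleted. The non-regular Lie groups of Han and Saluta \cite{HS26} do not
serve this purpose: they are not Fr\'echet, one of them is locally
exponential, and the other has no exponential function. Our main tool is
Polterovich's construction of quasimorphisms on groups of area preserving
maps \cite{Po06}. The idea of controlling such quasimorphisms on autonomous
flows is taken from Gambaudo--Ghys \cite{GG04}, Brandenbursky--K\c{e}dra
\cite{BK13} and Brandenbursky--K\c{e}dra--Shelukhin \cite{BKS18}. Two
remaining problems are stated in Section~\ref{sec:7}.

\section{Basic facts and definitions}\label{sec:2}

Locally convex spaces are Hausdorff, $\cP(V)$ is the set of continuous
seminorms on $V$, and $\N=\{1,2,\ldots\}$. As in \cite[Sect.~2]{Ne10}, a map
is $C^k$ if its iterated directional derivatives of order $\le k$ exist and
are jointly continuous in the point and the directions; see \cite{GN26} for
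this calculus. We identify $TG$ with $G\times\g$ by $(g,x)\mapsto g.x$ and
write $\delta\gamma=\gamma^{-1}.\gamma'$ for a smooth curve $\gamma$
in~$G$. Exponential functions are smooth by definition, but $G$ is not
assumed to have one unless we say so.

Let $(\pi,V)$ be a continuous representation. For each $p\in\cP(V)$ there
are $q\in\cP(V)$ and a $\1$-neighborhood $W$ with
\begin{equation}\label{eq:equi}
p(\pi(g)w)\le q(w)\quad\mbox{ for }\quad g\in W,\ w\in V.
\end{equation}
It follows that $\pi$ extends to a continuous representation on the
completion~$\widehat V$.

\begin{defn}
(a) A {\it ray map} is a smooth map $\phi\colon U\to G$ on an open convex
$0$-neighborhood $U\subseteq\g$ with $\phi(0)=\1$ and $T_0(\phi)=\id_\g$. We
call it a {\it chart} if it is a diffeomorphism onto an open subset of~$G$.
Every Lie group has a chart, and every exponential function is a ray map.
From now on, $\kappa$ denotes a chart.

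(b) We call $v\in V$ a {\it H\"older vector} if for each $p\in\cP(V)$ there
are $q\in\cP(\g)$ and $\alpha>0$ such that
$p(\pi(\kappa(x))v-v)\le q(x)^\alpha$ for all $x$ near~$0$. The space of
these vectors is denoted by $V^{\rm H}$. By the Mean Value Theorem,
$C^1$-maps satisfy such estimates with $\alpha=1$. Therefore $V^{\rm H}$
does not depend on $\kappa$ and contains~$V^1$.

(c) For $w\in V^1$ we put $\dd\pi(x)w:=T_\1(\pi^w)x$. Let $\omega_v^0:=v$.
If $\omega_v^{j-1}$ is defined and has values in $V^1$, then we define the
$j$-linear map
\[ \omega_v^j(x_1,\ldots,x_j):=\dd\pi(x_1)\omega_v^{j-1}(x_2,\ldots,x_j). \]
\end{defn}

The next lemma is the part of \cite[Lemmas~3.3, 3.4]{Ne10} which needs no
exponential function.

\begin{lem}\label{lem:crit}
{\rm(a)} Let $w\in V$ and let $\omega\colon\g\to V$ be continuous. If
$\frac{d}{dt}\big|_{t=0}\pi(\gamma(t))w=\omega(\gamma'(0))$ for all smooth
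curves with $\gamma(0)=\1$, then $w\in V^1$ and $\omega_w^1=\omega$.

{\rm(b)} We have $v\in V^k$ if and only if the maps $\omega_v^j$, $j\le k$,
are defined and continuous.
\end{lem}

\begin{proof}
(a) The derivative of $\pi^w$ in the direction $g.x$ is $\pi(g)\omega(x)$,
and this is a continuous function on $TG$.

(b) If $v\in V^k$, then applying left invariant vector fields to $\pi^v$
produces the continuous maps $F_j(g,\bx):=\pi(g)\omega_v^j(\bx)$, $j\le k$.
Conversely, let the $\omega_v^j$ be defined and continuous. For $j<k$, the
map $F_j$ then has continuous partial derivatives, so that it is $C^1$ with
\begin{equation}\label{eq:dF}
\dd F_j(g,\bx)(g.y_0,\by)=F_{j+1}(g,y_0,\bx)
 +\sum_{i=1}^jF_j(g,x_1,\ldots,y_i,\ldots,x_j).
\end{equation}
By induction on $r$, the map $F_j$ is $C^r$ whenever $j+r\le k$. In
particular, $F_0=\pi^v$ is $C^k$.
\end{proof}

\begin{rem}\label{rem:div}
If $f$ is smooth, then $t^{-1}(f(a+tb)-f(a))$, extended by $\dd f(a)b$ for
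$t=0$, is smooth in $(a,b,t)$ (\cite[Prop.~7.4]{BGN04}). We apply this to
smooth maps of $(t,y)$, defined near a point $(0,y_0)\in\R\times Y$, where
$Y$ is locally convex. First, a map which vanishes for $t=0$ is $t$ times a
smooth map. Second, if $a\equiv b\bmod t^j$ means that $a-b$ is $t^j$ times
a smooth map, then this relation is preserved under composition with smooth
maps. In particular, a smooth $G$-valued map with $g(0,y)=\1$ for all $y$
has the form
\begin{equation}\label{eq:div}
g(t,y)=\kappa(tz(t,y))\quad\mbox{ with $z$ smooth and }\quad
z(0,y)=\partial_tg(0,y).
\end{equation}
\end{rem}

\begin{defn}
For $\by\in\g^k$ and $S\subseteq\{1,\ldots,k\}$, let
$y_S:=\sum_{i\in S}y_i$, and let $g_S=g_S(t,\by)$ be the product of the
elements $\kappa(ty_i)$, $i\in S$, in increasing order of~$i$. With
$\Delta(g):=\pi(g)-\id_V$ we put, for small $t>0$,
\[ D_t(\by):=t^{-k}\Delta(\kappa(ty_1))\cdots\Delta(\kappa(ty_k))
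 =t^{-k}\sum_S(-1)^{k-|S|}\pi(g_S). \]
For $k=0$ this is the identity. In limits of the form $(t,\by)\to(0,\bx)$,
the variable $t$ is positive.
\end{defn}

If $h$ is a $C^k$-map near $(0,y_0)\in\R^k\times Y$, then
\begin{equation}\label{eq:mixed}
t^{-k}\sum_{e\in\{0,1\}^k}(-1)^{k-|e|}h(te,y)
=\int_{[0,1]^k}(\partial_1\cdots\partial_kh)(ts,y)\,ds,
\end{equation}
and this converges to $(\partial_1\cdots\partial_kh)(0,y_0)$ for
$(t,y)\to(0,y_0)$. In particular, $D_t(\bx)v\to\omega_v^k(\bx)$ for
$v\in V^k$.

\section{$C^k$-vectors and expansions along rays}\label{sec:3}

In this section we prove the main theorem. We first show how to recognize
$C^k$-vectors from the operators $D_t(\by)$.

Let $\gamma$ be a smooth curve in $G$, defined near $[a,b]$. By
\eqref{eq:div} we have
\[ \gamma(r)^{-1}\gamma(r+s)=\kappa(s\eta(r,s)) \]
for $r\in[a,b]$ and small $s$, where $\eta$ is continuous and
$\eta(r,0)=\delta\gamma(r)$. For $\bx'\in\g^{k-1}$, large $n$, $s=(b-a)/n$
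and $r_j=a+js$, we obtain the telescoping sum
\begin{equation}\label{eq:tele}
\big(\pi(\gamma(b))-\pi(\gamma(a))\big)D_s(\bx')v
=s\sum_{j=0}^{n-1}\pi(\gamma(r_j))D_s\big(\eta(r_j,s),\bx'\big)v.
\end{equation}

\begin{lem}\label{lem:diff}
Let $V$ be complete and $v\in V^{k-1}$. If
\[ B(\bx):=\lim_{(t,\by)\to(0,\bx)}D_t(\by)v \]
exists for every $\bx\in\g^k$, then $v\in V^k$ and $\omega_v^k=B$.
\end{lem}

\begin{proof}
Since $V$ is a regular topological space, $D_0(\by)v:=B(\by)$ defines a
continuous extension of $(t,\by)\mapsto D_t(\by)v$ to $t=0$. In particular,
$B$ is continuous. Let $w:=\omega_v^{k-1}(\bx')$. The function
$(r,s)\mapsto\pi(\gamma(r))D_s(\eta(r,s),\bx')v$ is uniformly continuous on
some rectangle $[a,b]\times[0,s_0]$. Letting $n\to\infty$ in
\eqref{eq:tele} therefore gives
\[ \pi(\gamma(b))w-\pi(\gamma(a))w
 =\int_a^b\pi(\gamma(r))B(\delta\gamma(r),\bx')\,dr. \]
By Lemma~\ref{lem:crit}(a), we have $w\in V^1$ with $\dd\pi(x)w=B(x,\bx')$.
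Now Lemma~\ref{lem:crit}(b) applies.
\end{proof}

The image of a ray map need not be a neighborhood of $\1$. The following
lemma is our substitute for the Inverse Function Theorem.

\begin{lem}\label{lem:inv}
Let $\phi$ be a ray map, $g(t,y)$ as in \eqref{eq:div} and $N\in\N$. Then
there are smooth $\g$-valued maps $z$ and $e$ near $(0,y_0)$ with
\[ g(t,y)=\phi(tz(t,y))\,\kappa(t^Ne(t,y))\quad\mbox{ and }\quad
 z(0,y)=\partial_tg(0,y). \]
\end{lem}

\begin{proof}
Put $\Phi:=\kappa^{-1}\circ\phi$. By Remark~\ref{rem:div}, we can write
$g=\kappa(tw)$ and $\Phi(tx)=tx+t^2\Psi(t,x)$ with smooth maps $w$
and~$\Psi$. Define $z_0:=w$ and $z_{j+1}:=w-t\Psi(t,z_j)$. By induction,
$z_{j+1}\equiv z_j\bmod t^{j+1}$. For $z:=z_N$ it follows that
\[ tw-\Phi(tz)=t(z_{N+1}-z_N)\equiv0\bmod t^N. \]
The smooth map $M(a,b):=\kappa^{-1}(\kappa(a)^{-1}\kappa(b))$ thus satisfies
$M(\Phi(tz),tw)\equiv M(tw,tw)=0\bmod t^N$, which is the assertion.
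\end{proof}

We say that a curve $c\colon[0,\eps[\,\to V$ has an {\it expansion of order
$k$} if there are $a_0,\ldots,a_k\in V$ such that
$t^{-k}\big(c(t)-\sum_jt^ja_j\big)\to0$ for $t\to0^+$.

\begin{thm}\label{thm:main}
Let $G$ be a Lie group whose Lie algebra is a Baire space, $(\pi,V)$ a
continuous representation on a locally convex space, $\phi$ a ray map,
$v\in V$ and $k\in\N$. Assume that $\phi$ is a chart or that $v$ is a
H\"older vector. Let $A_k$ be the set of all $x\in\g$ for which
$t\mapsto\pi(\phi(tx))v$ has an expansion of order~$k$. Then the following
are equivalent:
\begin{description}
\item[\rm(i)] $v$ is a $C^k$-vector.
\item[\rm(ii)] $A_k=\g$.
\end{description}
If $V$ is complete, then they are also equivalent to
\begin{description}
\item[\rm(iii)] $A_k$ is not meagre in $\g$.
\end{description}
\end{thm}

\begin{proof}
Taylor's Theorem gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii)
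holds because $\g$ is Baire. In Steps 1--4 we assume that $V$ is complete
and prove (iii) $\Rightarrow$ (i) by induction on~$k$. If $\phi$ is a chart,
we take $\kappa=\phi$.

\step1 Since $V^0=V$ and $A_k\subseteq A_{k-1}$, we may assume that
$v\in V^{k-1}$. Let $Q$ be the Taylor polynomial of order $k-1$ of
$\pi^v\circ\kappa$ in~$0$. Then $F:=Q\circ\kappa^{-1}$ is smooth, and
$R:=\pi^v-F$ is a $C^{k-1}$-map whose derivatives of order $\le k-1$ vanish
in~$\1$. We shrink the domain $U$ of $\phi$ so that $\phi(U)$ lies in the
image of $\kappa$ and consider the continuous maps
\[ R_t\colon U\to V,\quad R_t(x):=t^{-k}R(\phi(tx)),\qquad0<t\le1. \]
For $x\in A:=A_k\cap U$, the curve $R(\phi(tx))$ has an expansion of order
$k$ and is $o(t^{k-1})$. Hence $R_t(x)$ converges for $t\to0^+$. The set $A$
is not meagre because $A_k=\bigcup_{n\in\N}nA$.

\step2 By the Banach Category Theorem (\cite[Ch.~16]{Ox80}), there is a
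non-empty open set $O\subseteq U$ such that $A$ meets every non-empty open
subset of $O$ in a non-meagre set. For $q\in\cP(V)$ and $\eps>0$, the sets
\[ C_n:=\{x\in O\colon q(R_s(x)-R_t(x))\le\eps
   \mbox{ for }0<s,t\le1/n\} \]
are closed in $O$ and cover $A\cap O$. The union $O_{q,\eps}$ of their
interiors is therefore dense in~$O$. For $a\in O_{q,\eps}$, choose $n$ with
$a$ in the interior of $C_n$ and put $b_a:=R_{1/n}(a)$. As $R_{1/n}$ is
continuous,
\begin{equation}\label{eq:osc}
\limsup_{(t,z)\to(0,a)}q(R_t(z)-b_a)\le\eps.
\end{equation}

\step3 Let $g(t,y)$ be as in \eqref{eq:div} with
$a:=\partial_tg(0,y_0)\in O_{q,\eps}$. We claim that
\begin{equation}\label{eq:osc2}
\limsup_{(t,y)\to(0,y_0)}q\big(t^{-k}R(g(t,y))-b_a\big)\le\eps.
\end{equation}
For $\phi=\kappa$, this follows from \eqref{eq:div} and \eqref{eq:osc}.
Suppose that $v$ is a H\"older vector. Choose $q'\in\cP(V)$ with
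$q\circ\pi(h)\le q'$ for $h$ near $\1$, a H\"older exponent $\alpha$ for
$q'$, and an integer $N>\max(k,k/\alpha)$. With
$g=\phi(tz)\kappa(t^Ne)$ from Lemma~\ref{lem:inv} we have
$F(g)\equiv F(\phi(tz))\bmod t^N$ and
\[ q\big(\pi(g)v-\pi(\phi(tz))v\big)
 \le q'\big(\Delta(\kappa(t^Ne))v\big)=O(t^{N\alpha}). \]
Thus $q(t^{-k}R(g)-R_t(z))\to0$, and \eqref{eq:osc2} again follows from
\eqref{eq:osc}.

\step4 We verify the hypothesis of Lemma~\ref{lem:diff} for a given
$\bx\in\g^k$. Since $D_t(c\by)=c^kD_{ct}(\by)$ for $c>0$, we may replace
$\bx$ by a small multiple and assume that $\bigcap_S(O-x_S)\ne\emptyset$.
Let $p\in\cP(V)$ and $\eps>0$, and choose $q$ as in \eqref{eq:equi}. Finite
intersections of dense open sets are dense, so there is an $x_0$ with
$x_0+x_S\in O_{q,\eps}$ for all~$S$. Now
\[ \pi(\kappa(tx_0))D_t(\by)v
=t^{-k}\sum_S(-1)^{k-|S|}(F+R)\big(\kappa(tx_0)g_S(t,\by)\big). \]
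The contribution of $F$ converges for $(t,\by)\to(0,\bx)$. This is
\eqref{eq:mixed} for $F(\kappa(y_0)\kappa(s_1y_1)\cdots\kappa(s_ky_k))$,
where the parameter $y_0=tx_0$ tends to~$0$. To each of the $2^k$ terms
involving $R$ we apply \eqref{eq:osc2} with $a=x_0+x_S$. We thus find a
vector $b\in V$ with
\[ \limsup_{(t,\by)\to(0,\bx)}
 q\big(\pi(\kappa(tx_0))D_t(\by)v-b\big)\le2^k\eps. \]
From \eqref{eq:equi} and $\pi(\kappa(tx_0))^{-1}b\to b$ we get
$\limsup p(D_t(\by)v-b)\le2^k\eps$. As $p$ and $\eps$ were arbitrary,
$D_t(\by)v$ satisfies the Cauchy condition and hence converges. By
Lemma~\ref{lem:diff}, $v\in V^k$.

\step5 Finally, let $V$ be arbitrary and assume (ii). We already know that
$v$ is a $C^k$-vector in $\widehat V$. By (ii) and polarization, the
derivatives $\dd^j(\pi^v\circ\phi)(0)$, $j\le k$, have values in~$V$. Put
$f:=\pi^v\circ\kappa$. By the Chain Rule, both $\dd^j(\pi^v\circ\phi)(0)$
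and $\omega_v^j$ differ from $\dd^jf(0)$ by sums of values of the maps
$\dd^if(0)$, $i<j$. Inductively we see that $\dd^jf(0)$ and $\omega_v^j$
have values in $V$ for $j\le k$. Lemma~\ref{lem:crit}, applied in $V$, now
shows that $v\in V^k$.
\end{proof}

If $G$ has an exponential function, then
$\gen(x)v:=\frac{d}{dt}\big|_{t=0}\pi(\exp_Gtx)v$ is defined on all vectors
for which this derivative exists. Products of these operators carry their
natural domains, and $\cD^\infty_\g:=\bigcap_k\cD^k_\g$.

\begin{cor}\label{cor:exp}
Suppose that $\g$ is Baire and that $G$ has an exponential function. For
every continuous representation on a locally convex space $V$ and every
$k\in\N$,
\[ V^k=V^{\rm H}\cap\cD^k_\g
 =V^{\rm H}\cap\bigcap_{x\in\g}\cD\big(\gen(x)^k\big). \]
If $G$ is locally exponential, then
$V^k=\cD^k_\g=\bigcap_{x\in\g}\cD\big(\gen(x)^k\big)$.
\end{cor}

\begin{proof}
The inclusions from left to right are clear. For $v\in\cD(\gen(x)^k)$, the
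curve $\pi(\exp_Gtx)v$ is $C^k$. Hence Theorem~\ref{thm:main} applies to
$\phi=\exp_G$, which restricts to a chart if $G$ is locally exponential.
\end{proof}

\begin{ex}
For the diffeomorphism group of a compact Riemannian manifold,
$\kappa(X)(m):={\rm Exp}_m(X(m))$ defines a chart, although the group is in
general not locally exponential. In any continuous representation, a vector
$v$ is thus $C^k$ as soon as $\pi(\kappa(tX))v$ has an expansion of order
$k$ for every smooth vector field~$X$.
\end{ex}

\begin{ex}\label{ex:lf}
The Baire hypothesis cannot be weakened to completeness and barrelledness.
Let $\mathcal S$ be the space of rapidly decreasing real sequences and $G$
the additive group of the nuclear strict LF-space
$\R^{(\N)}\times\mathcal S$. Let $V$ be the $c_0$-sum of copies of
$C_0(\R^2)$, indexed by $(n,m)\in\N^2$. We let $(x,y)\in G$ act on the
summand $(n,m)$ by translation with $(x_n,y_m)$. This action is isometric
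and strongly continuous, hence continuous.

We use the classical fact that $\partial_1^2$ and $\partial_2^2$ do not
control $\partial_1\partial_2$ in the sup-norm (cf.\ \cite{dLM64}). Let
$\beta$ be a test function equal to $1$ near $0$ and
$f_\eps(a,b):=\beta(a,b)\,ab\log(a^2+b^2+\eps)$. Then $f_\eps$,
$\partial_if_\eps$ and $\partial_i^2f_\eps$ are uniformly bounded for
$0<\eps\le1$, whereas $\partial_1\partial_2f_\eps(0)=\log\eps$. Suitable
multiples $v_{nm}$ of these functions therefore satisfy
\[ \|\partial_i^jv_{nm}\|\le2^{-n-m}\quad(i=1,2;\ j=0,1,2),\qquad
 \|\partial_1\partial_2v_{nm}\|=m^n. \]
For $x\in\R^{(\N)}$ and $y\in\mathcal S$, the family $(x_ny_mm^n)$ tends to
zero. This implies that $v:=(v_{nm})$ lies in $\cD^2_\g$. If $v$ were a
$C^2$-vector, then there would be continuous seminorms $p,q$ with
\[ m^n=\|\omega_v^2((e_n,0),(0,e_m))\|\le p(e_n)q(e_m)
 \quad\mbox{ for all }n,m. \]
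This is impossible because $q(e_m)$ is bounded by a fixed polynomial in~$m$.
\end{ex}

\section{$C^k$-vectors for unitary representations}\label{sec:4}

For unitary representations, the vector-valued expansions in
Theorem~\ref{thm:main} can be replaced by scalar ones.

\begin{thm}\label{thm:unitary}
Let $G$ be a Lie group with Baire Lie algebra, $\kappa$ a chart,
$(\pi,\cH)$ a continuous unitary representation, $v\in\cH$ and $k\in\N$.
Put $u:={\rm Re}\,\pi^{v,v}$. Then the following are equivalent:
\begin{description}
\item[\rm(i)] $v$ is a $C^k$-vector.
\item[\rm(ii)] $\pi^{v,v}$ is a $C^{2k}$-function.
\item[\rm(iii)] For each $x$ in a non-meagre subset of $\g$, there is a
polynomial $P_x$ with $u(\kappa(tx))=P_x(t)+O(t^{2k})$ as $t\to0$ from both
sides.
\end{description}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): For $j\le k$, the functions
\[ f_j(g,\bx):=\langle\pi(g)\omega_v^j(\bx),v\rangle
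 =\langle\omega_v^j(\bx),\pi(g^{-1})v\rangle \]
are $C^k$, and for $j<k$ they satisfy \eqref{eq:dF}. By induction on $r$,
the function $f_j$ is $C^{k+r}$ whenever $j+r\le k$. Hence $f_0=\pi^{v,v}$
is $C^{2k}$.

(ii) $\Rightarrow$ (iii) follows from Taylor's Theorem.

(iii) $\Rightarrow$ (i): By induction we may assume that $v\in\cH^{k-1}$, so
that $u$ is $C^{2k-2}$.

\step1 Let $Q$ be the Taylor polynomial of order $2k-2$ of $u\circ\kappa$
in $0$, and put
\[ F(g):=\tfrac12\big(Q(\kappa^{-1}(g))+Q(\kappa^{-1}(g^{-1}))\big),
 \qquad R:=u-F. \]
Since $u(g^{-1})=u(g)$, we have $R(g^{-1})=R(g)$, and the derivatives of $R$
of order $\le2k-2$ vanish in~$\1$. On a small balanced open
$0$-neighborhood $U$, define $R_t(x):=t^{1-2k}R(\kappa(tx))$ for
$0<|t|\le1$. The condition on $x$ in (iii) is invariant under scaling. Hence
$R_t(x)$ is a constant plus $O(t)$ for all $x$ in a non-meagre subset
of~$U$. One of the relatively closed sets
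\[ \{x\in U\colon|R_s(x)-R_t(x)|\le n(|s|+|t|)
 \mbox{ for }0<|s|,|t|\le1/n\} \]
must therefore contain a non-empty open set~$O$. On $O$, the functions $R_t$
converge uniformly to a continuous function $R_0$, and $|R_t-R_0|\le n|t|$.
Writing $\kappa(tx)^{-1}=\kappa(-tx_t)$ with $x_t\to x$, we find
$R_t(x)=-R_{-t}(x_t)$, so that $R_0=0$. Thus
\begin{equation}\label{eq:Rest}
|R(\kappa(tx))|\le nt^{2k}\quad\mbox{ for }\quad x\in O,\ |t|\le1/n.
\end{equation}

\step2 Let $\cB$ be the open set of all $\bx\in\g^k$ with
$\limsup_{(t,\by)\to(0,\bx)}\|D_t(\by)v\|<\infty$. For $x_0\in O$ we claim
that $\bx:=(2x_0,4x_0,\ldots,2^kx_0)\in\cB$. In
\[ \|D_t(\by)v\|^2
 =t^{-2k}\sum_{S,T}(-1)^{|S|+|T|}(F+R)(g_T^{-1}g_S), \]
the contribution of $F$ converges by \eqref{eq:mixed} with $2k$ variables.
For $S=T$ we have $R(\1)=0$. For $S\ne T$ we have $x_S-x_T=mx_0$ with an
integer $m\ne0$. By \eqref{eq:div}, $g_T^{-1}g_S=\kappa(mtz)$ with
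$z\to x_0$, and the claim follows from \eqref{eq:Rest}.

\step3 We show that $\cB=\g^k$. Fix all entries of a tuple except the
$i$-th one, and suppose that the two tuples with $i$-th entries $a$ and $b$
lie in~$\cB$. Let $\by$ tend to the tuple with $i$-th entry $a-b$. With
$g_j:=\kappa(ty_j)$ and $h:=\kappa(tb)$, the operator
$\pi(h)\Delta(g_1)\cdots\Delta(g_k)$ equals
\[ \Delta(hg_1h^{-1})\cdots\Delta(hg_{i-1}h^{-1})
 \big(\Delta(hg_i)-\Delta(h)\big)\Delta(g_{i+1})\cdots\Delta(g_k). \]
By \eqref{eq:div}, $hg_jh^{-1}=\kappa(ty_j')$, where $y_j'$ has the same
limit as $y_j$, and $hg_i=\kappa(ta')$ with $a'\to a$. Hence the tuple with
entry $a-b$ lies in~$\cB$. Every non-empty slice of $\cB$ in one variable is
thus an open subgroup of $\g$, and hence all of~$\g$. Starting from Step 2
and changing one entry at a time, we get $\cB=\g^k$.

\step4 Since $0\in\cB$, there are $q\in\cP(\g)$ and $M,t_0>0$ with
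$\|D_t(\by)v\|\le M$ whenever $t\le t_0$ and all $q(y_i)\le1$. Let
$w:=\omega_v^{k-1}(x_2,\ldots,x_k)$, where $q(x_i)\le1$. From
\eqref{eq:tele} we obtain $\|\pi(\gamma(b))w-\pi(\gamma(a))w\|\le M(b-a)$ if
$q(\delta\gamma)<1$ on $[a,b]$. A linear change of the parameter gives
\[ \|\pi(\gamma(b))w-\pi(\gamma(a))w\|
 \le M(b-a)\max_{[a,b]}q(\delta\gamma) \]
for all smooth curves. In particular,
\begin{equation}\label{eq:lip}
\limsup_{(t,y)\to(0,x)}\|D_t(y)w\|\le Mq(x)\quad\mbox{ for }\quad x\in\g.
\end{equation}
Fix $x$ and put $\gamma(r):=\kappa(rx)$. Near $0$, the curve
$\pi(\gamma(r))w$ is a Lipschitz curve in a Hilbert space, hence
differentiable almost everywhere. If it is differentiable in $r$, then
$D_t(\eta(r,t))w$ converges for $t\to0^+$ to some vector $b_r$. Moreover,
\[ \|D_t(y)w-D_t(\eta(r,t))w\|=\|D_t(z)w\|,\quad\mbox{ where }\quad
 \kappa(tz)=\kappa(t\eta(r,t))^{-1}\kappa(ty). \]
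Here $z\to x-\delta\gamma(r)$ for $(t,y)\to(0,x)$, so that \eqref{eq:lip}
yields
\[ \limsup_{(t,y)\to(0,x)}\|D_t(y)w-b_r\|\le Mq(x-\delta\gamma(r)). \]
The right hand side tends to $0$ with~$r$. Therefore $D_t(y)w$ converges,
and Lemma~\ref{lem:diff} shows that $w\in\cH^1$ with
$\|\dd\pi(x)w\|\le Mq(x)$. The $k$-linear map $\omega_v^k$ is thus defined
and bounded on a $0$-neighborhood. It is therefore continuous, and
Lemma~\ref{lem:crit}(b) completes the proof.
\end{proof}

\section{A quasimorphism on a group of isotopies}\label{sec:5}

This section provides the building block for our examples. A real function
$\mu$ on a group is a {\it quasimorphism} if $\mu(gh)-\mu(g)-\mu(h)$ is
bounded, and it is {\it homogeneous} if $\mu(g^n)=n\mu(g)$ for $n\in\Z$. For
every quasimorphism, the {\it homogenization} $\lim_n\mu(g^n)/n$ is a
homogeneous quasimorphism at bounded distance from~$\mu$. Homogeneous
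quasimorphisms are conjugation invariant (\cite[\S2.2]{Ca09}).

We shall use the function
\[ \zeta\colon\R^2\to\R,\qquad
 \zeta(l_1,l_2):=\sgn(l_1)\max(|l_1|-|l_2|,0). \]
It is continuous and linear on each line through~$0$. It is not additive
because $\zeta(1,0)=1$ and $\zeta(0,1)=\zeta(1,1)=0$.

Let $\T^2=\R^2/\Z^2$, let $B\subseteq\T^2$ be the open disc of radius $1/4$
around $0$, and put $\Sigma:=\T^2\setminus B$. The fundamental group
$\Gamma$ of $\Sigma$ in $*:=(\frac12,\frac12)$ is free on the horizontal and
vertical loops $a$ and~$b$. We write $[c]\in\Z^2$ for the homology class of
a closed curve~$c$.

\begin{lem}\label{lem:psi}
There is a homogeneous quasimorphism $\psi$ on $\Gamma$ with
$\psi(c)=\zeta([c])$ for every oriented simple closed curve $c$
in~$\Sigma$.
\end{lem}

\begin{proof}
The number of occurrences of $aa$ in a reduced word, minus the number of
occurrences of $a^{-1}a^{-1}$, is one of Brooks' quasimorphisms
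(\cite[\S2.3]{Ca09}); overlaps are allowed. Its homogenization $\psi$ is
given by the same count on cyclically reduced words, read cyclically.

We recall the classification of simple closed curves on the punctured torus
(see \cite[Chs.~1, 2]{FM12}, \cite{Se85}). Such a curve is contractible, or
parallel to the boundary, or freely homotopic in $\T^2\setminus\{0\}$ to a
closed straight line with primitive class $(m,n)$. In the first two cases
its word is trivial or $(aba^{-1}b^{-1})^{\pm1}$, and both sides vanish. In
the third case its word lists the crossings of the line with the integer
grid. It consists of $|m|$ letters $a^{\sgn m}$ and $|n|$ letters
$b^{\sgn n}$. For $|m|\ge|n|$, no two letters $b^{\sgn n}$ are cyclically
adjacent, so that $\psi(c)=\sgn(m)(|m|-|n|)$. For $|m|\le|n|$, no two
letters $a^{\sgn m}$ are cyclically adjacent, so that $\psi(c)=0$.
\end{proof}

Let $\fv$ be the space of smooth divergence free vector fields on $\T^2$
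which vanish on $B$, and consider the nuclear Fr\'echet space
$E:=C^\infty([0,1],\fv)$. Let $H$ be the group of smooth isotopies
$h=(h_t)_{0\le t\le1}$ of $\T^2$ such that $h_0=\id$ and all $h_t$ preserve
the area and fix $B$ pointwise. The product is $(gh)_t=g_t\circ h_t$. The
velocity field
\[ \vel\colon H\to E,\qquad\vel(h)_t:=\dot h_t\circ h_t^{-1}, \]
is a bijection, which we use as a global coordinate system. For $\xi\in E$
we define
\[ \exp_H(\xi)_t:=\mbox{ the time one map of the vector field }
 z_t:=\int_0^t\xi_s\,ds. \]
A map between Fr\'echet spaces is smooth if it takes smooth curves to smooth
curves, and the smooth curves in $E$ are the smooth families of time
dependent vector fields in $\fv$ (\cite{KM97}). Since flows depend smoothly
on parameters, multiplication, inversion and $\exp_H$ are smooth. The
one-parameter group $s\mapsto\exp_H(s\xi)$ satisfies
$\frac{d}{ds}\big|_{s=0}\vel(\exp_Hs\xi)_t=\dot z_t=\xi_t$. Hence $H$ is a
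Lie group with exponential function~$\exp_H$.

As the area is preserved, the mean displacement
\[ \rho\colon H\to\R^2,\qquad
 \rho(h):=\int_{\T^2}\int_0^1\dot h_t(p)\,dt\,dp
 =\int_0^1\int_{\T^2}\vel(h)_t(p)\,dp\,dt \]
is a homomorphism. In our coordinates it is a continuous linear map
$E\to\R^2$, which we also call $\rho$. Thus $\rho(\exp_H\xi)=\rho(\xi)$.
This map is surjective. Indeed, a constant vector field $l$ is Hamiltonian
near the closure of~$B$. If we cut off a local Hamiltonian and subtract the
resulting Hamiltonian vector field from $l$, we obtain an element of $\fv$
with mean value~$l$.

\begin{prop}\label{prop:mu}
There is a continuous homogeneous quasimorphism $\mu\colon H\to\R$ with
\[ \mu(\exp_H\xi)=\zeta(\rho(\xi))\quad\mbox{ for all }\quad\xi\in E. \]
\end{prop}

\begin{proof}
{\bf Step 1:} We follow Polterovich's construction (\cite{Po06}). Choose
paths $\sigma_p$ in $\Sigma$ from $*$ to $p$ which have bounded length and
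depend continuously on $p$ on the pieces of a finite Borel partition. Let
$\ell(h,p)\in\Gamma$ be the class of the loop formed by $\sigma_p$, the path
$t\mapsto h_t(p)$, and the reverse of $\sigma_{h_1(p)}$. Then
\begin{equation}\label{eq:coc}
\ell(gh,p)=\ell(h,p)\,\ell(g,h_1(p)).
\end{equation}
Loops of bounded length represent only finitely many classes. Therefore
\[ \mu_0(h):=\int_\Sigma\psi(\ell(h,p))\,dp \]
is defined, and it is bounded on the $\1$-neighborhood
$\{h\colon\sup|\vel(h)|<1\}$. By \eqref{eq:coc} and the invariance of the
area, $\mu_0$ is a quasimorphism. Its homogenization $\mu$ is also bounded
near~$\1$. This implies continuity by a standard argument
(cf.\ \cite{EPP12}): we have
$n|\mu(g)-\mu(h)|\le|\mu(h^{-n}g^n)|+C$, and for $g$ close enough to $h$ the
right hand side is at most a constant which does not depend on~$n$.

\step2 Since $\rho$ is an open map, it suffices by continuity to prove the
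formula for $\rho(\xi)\in\mathbb Q^2$. Put $h:=\exp_H\xi$ and $z:=z_1$, so
that $\int z\,dp=\rho(\xi)$. Interpolating linearly between $z_t$ and $tz$,
we see that the path $t\mapsto(h^n)_t(p)$ is homotopic in $\Sigma$, with
fixed endpoints, to the $z$-orbit of $p$ over the time interval $[0,n]$.

Up to sign, the periods of the closed form $i_z(dp_1\wedge dp_2)$ over $a$
and $b$ are the components of $\rho(\xi)$. This form thus has a primitive
$f\colon\T^2\to\R/\frac1N\Z$ for some $N\in\N$, and $f$ is constant along
the orbits of~$z$. If $z(p)\ne0$, then $f$ is injective on a short
transversal through~$p$. If $p$ is also recurrent, then its orbit returns to
this transversal, and hence to~$p$. By the Poincar\'e Recurrence Theorem,
almost every point is therefore a zero of $z$ or periodic.

\step3 If $p$ has the closed orbit $c_p$ with minimal period $\tau_p>0$, we
put $r(p):=[c_p]/\tau_p$. For a zero of $z$ we put $r(p):=0$. In both cases
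$r(p)$ is the time average of $z$ along the orbit, so that
$\int_\Sigma r(p)\,dp=\rho(\xi)$ by dominated convergence. For periodic $p$,
the element $\ell(h^n,p)$ is the product of the $\lfloor n/\tau_p\rfloor$-th
power of a representative of $c_p$ and an element of a finite set. As $c_p$
is simple, Lemma~\ref{lem:psi} yields
\[ \tfrac1n\psi(\ell(h^n,p))\to\psi(c_p)/\tau_p=\zeta(r(p)). \]
For zeros of $z$ the limit is $0=\zeta(r(p))$. By \eqref{eq:coc}, the left
hand side is bounded uniformly in $n$ and $p$, so that
$\mu(h)=\int_\Sigma\zeta(r(p))\,dp$.

Distinct closed orbits are disjoint. Their classes thus have intersection
number zero, and all vectors $r(p)$ lie on one line through~$0$. Since
$\zeta$ is linear on this line,
$\mu(h)=\zeta\big(\int_\Sigma r(p)\,dp\big)=\zeta(\rho(\xi))$.
\end{proof}

\section{Two examples without differentiable vectors}\label{sec:6}

We now turn $\mu$ into a homomorphism by forming $\lim_n2^{-n}\mu(h_n)$ on a
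suitable group of sequences in~$H$. To make this group a manifold, we need
coordinates for the Banach space
\[ X:=\{x\in\R^\N\colon x_n/n\to0\},\qquad\|x\|:=\sup_n|x_n|/n, \]
which have values in a countable product of lines.

Consider subsets of countable products of lines, endowed with topologies for
which all coordinates are continuous. We call a map between two such spaces
{\it admissible} if it is continuous and each of its coordinates is locally
a smooth function of finitely many coordinates. Compositions of admissible
maps are admissible. No novelty is claimed for the idea behind the following
auxiliary lemma. Its topological content is a case of the Anderson--Kadec
Theorem, and functions which locally depend on finitely many coordinates are
a classical tool on $c_0$ (\cite{PWZ81}).

\begin{lem}\label{lem:chart}
There is a bijection $\Theta\colon X\times\R^\N\to\R^\N\times\R^\N$ such
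that $\Theta$ and $\Theta^{-1}$ are admissible. Here $X$ carries its norm
topology and $\R^\N$ the product topology.
\end{lem}

\begin{proof}
We compare both spaces with
\[ \Omega:=\{(x,r)\in\R^\N\times\,]0,\infty[^\N\colon
 |x_n|<r_j+n/j\ \mbox{ for }1\le j\le n\}, \]
endowed with the product topology. For $(x,r)\in\Omega$ we have
$|x_n|/n\le2/j$ as soon as $n\ge j\max(1,r_j)$. This estimate is locally
uniform in~$r$. Hence $x\in X$, and the projection $\Omega\to X$ is
continuous.

For fixed $r$, the coordinates $x_n$ range independently over the intervals
$|x_n|<\min_{j\le n}(r_j+n/j)$. The function
\[ y_n:=\sum_{j\le n}{\rm artanh}\Big(\frac{x_n}{r_j+n/j}\Big) \]
maps this interval onto $\R$ with positive derivative. By the Implicit
Function Theorem, $x_n$ is a smooth function of $y_n,r_1,\ldots,r_n$. Thus
$\Theta_1(x,r):=(y,(\log r_j)_j)$ is an admissible bijection
$\Omega\to\R^\N\times\R^\N$ with admissible inverse.

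Next we choose a smooth non-increasing function $\theta$ on $]0,\infty[$
which vanishes on $[1,\infty[$ and tends to $\infty$ at~$0$. We put
\[ s_j:=\log r_j-\sum_{n\ge j}
 \big(\theta(r_j+n/j+x_n)+\theta(r_j+n/j-x_n)\big). \]
Fix $j$ and $x^0\in X$. There are $N\ge j$ and a neighborhood $W$ of $x^0$
in $X$ with $n/j-|x_n|\ge1$ for $n>N$ and $x\in W$. For $x\in W$, the terms
with $n>N$ vanish, and the conditions on $r_j$ in the definition of $\Omega$
reduce to
\[ r_j>\max\big(0,\max_{j\le n\le N}(|x_n|-n/j)\big). \]
As a function of $r_j$, the expression $s_j$ maps this interval onto $\R$
with positive derivative. For $x\in W$, the coordinate $r_j$ is therefore a
smooth function of $s_j,x_j,\ldots,x_N$. For fixed $x$, the $r_j$ range
independently. Hence $\Theta_2(x,r):=(x,s)$ is an admissible bijection
$\Omega\to X\times\R^\N$ with admissible inverse. We put
$\Theta:=\Theta_1\circ\Theta_2^{-1}$.
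\end{proof}

\begin{thm}\label{thm:counter}
There are Lie groups $K\subseteq G$, each diffeomorphic to a nuclear
Fr\'echet space and each with a smooth exponential function, a continuous
homomorphism $\chi\colon G\to\R$ and a continuous linear surjection
$\lambda\colon\g\to\R^2$ such that:
\begin{description}
\item[\rm(i)] $\chi(\exp_Gz)=\zeta(\lambda(z))$ for all $z\in\g$.
\item[\rm(ii)] $K$ is a closed Lie subgroup with Lie algebra $\ker\lambda$,
so that $\chi\circ\exp_K=0$, but $\chi(K)=\R$.
\end{description}
\end{thm}

\begin{proof}
Throughout the proof, $O(1)$ denotes a quantity bounded by a constant which
is independent of all variables and indices.

\step1 Choose $\xi,\xi'\in E$ with $\rho(\xi)=(1,0)$ and $\rho(\xi')=(0,1)$.
The element $\exp_H(n\xi)\exp_H(n\xi')\exp_H(-n\xi-n\xi')$ lies in
$\ker\rho$, and by Proposition~\ref{prop:mu} its $\mu$-value is $n+O(1)$.
Hence there is an $h_*\in\ker\rho$ with $d:=\mu(h_*)>0$. As $\ker\rho$ is a
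linear subspace in our coordinates, there is a smooth path
$c\colon[0,d]\to\ker\rho$ from $\1$ to $h_*$ which is constant near both
ends. We extend it by $c(s+d):=h_*c(s)$ and obtain a smooth curve
\[ c\colon\R\to\ker\rho\quad\mbox{ with }\quad\mu(c(s))=s+O(1). \]
Nuclear Fr\'echet spaces admit smooth partitions of unity
(\cite[Thm.~16.10]{KM97}). Since $\mu$ is continuous, we can therefore
choose a smooth function $\nu\colon H\to\R$ with $|\nu-\mu|\le1$.

\step2 Since $H$ has global coordinates, the direct product
$(H\times\R^2)^\N$ is a Lie group modeled on $(E\times\R^2)^\N$. Its
subgroup
\[ P:=\{(h_n,u_n,s_n)_{n\in\N}\colon
 \rho(h_{n+1})=2\rho(h_n)\mbox{ for all }n\} \]
corresponds to the closed subspace $\fp=Y\times\R^\N\times\R^\N$, where
\[ Y:=\{(\xi_n)\in E^\N\colon\rho(\xi_{n+1})=2\rho(\xi_n)
 \mbox{ for all }n\}. \]
Here the subscripts label the members of a sequence, and no longer the time
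parameter of an isotopy. Thus $P$ is a Lie group. Its exponential function
$\exp_P\colon\fp\to P$ is defined componentwise. On $P$ we introduce the
smooth maps
\[ \tilde h_n:=h_nc(-u_n),\qquad m_n:=u_n+\nu(\tilde h_n),\qquad
 x_n:=m_n-2m_{n-1}, \]
where $m_0:=0$. Note that $\rho(\tilde h_n)=\rho(h_n)$. The map
\begin{equation}\label{eq:coord}
\big((\vel\tilde h_n)_n,x,s\big)\colon P\to Y\times\R^\N\times\R^\N
\end{equation}
is a diffeomorphism, because it is inverted by
\[ m_n=\sum_{j\le n}2^{n-j}x_j,\qquad u_n=m_n-\nu(\tilde h_n),\qquad
 h_n=\tilde h_nc(-u_n)^{-1}. \]
By Step 1,
\begin{equation}\label{eq:m}
m_n=\mu(h_n)+O(1).
\end{equation}
For $z=(\xi_n,u_n,s_n)_n\in\fp$ we put $\lambda(z):=\frac12\rho(\xi_1)$, so
that $\rho(\xi_n)=2^n\lambda(z)$. The map $\lambda$ is continuous, linear
and surjective. Proposition~\ref{prop:mu} gives
\begin{equation}\label{eq:mexp}
m_n(\exp_Pz)=2^n\zeta(\lambda(z))+O(1).
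\end{equation}
Now consider the three sequence-valued maps
\begin{equation}\label{eq:three}
x(gg')-x(g)-x(g'),\qquad x(g^{-1})+x(g),\qquad x(\exp_Pz)
\end{equation}
on $P\times P$, $P$ and $\fp$. Their coordinates are continuous, and by
\eqref{eq:m} and \eqref{eq:mexp} the coordinates with $n\ge2$ are $O(1)$.
With respect to the norm of $X$, these maps are thus uniform limits of their
truncations. Hence they are continuous maps into~$X$.

\step3 It follows that $G:=\{g\in P\colon x(g)\in X\}$ is a subgroup which
contains $\exp_P(\fp)$. By \eqref{eq:coord} and Lemma~\ref{lem:chart},
\begin{equation}\label{eq:Gchart}
\big((\vel\tilde h_n)_n,\Theta(x,s)\big)\colon
 G\to Y\times\R^\N\times\R^\N
\end{equation}
is a bijection onto a nuclear Fr\'echet space. We give $G$ the topology and
the manifold structure for which it is a diffeomorphism. Since $\Theta^{-1}$
is admissible, the inclusion $\iota\colon G\to P$ is smooth and
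$x\colon G\to X$ is continuous. Since $\Theta$ is admissible, we have the
following converse:
\begin{quote}
A map $f$ from a manifold into $G$ is smooth if $\iota\circ f$ is smooth and
$x\circ f$ is continuous as a map into~$X$.
\end{quote}
In fact, each coordinate of $\Theta(x\circ f,s\circ f)$ is then locally a
smooth function of finitely many smooth functions. In view of
\eqref{eq:three}, this criterion applies to the multiplication and the
inversion of $G$, and to $\exp_P$, regarded as a map $e\colon\fp\to G$. Thus
$G$ is a Lie group and $e$ is smooth.

From $\iota\circ e=\exp_P$ we get $T_\1(\iota)\circ T_0(e)=\id_\fp$. On the
other hand, each coordinate in \eqref{eq:Gchart} agrees near $\1$ with the
composition of $\iota$ and a smooth map on an open subset of~$P$. Hence
$T_\1(\iota)$ is injective. It is therefore an isomorphism $\g\to\fp$ of
locally convex spaces, by which we identify these two spaces. Then
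$\exp_G:=e$ is an exponential function of~$G$.

\step4 We define
\[ \chi(g):=\sum_{n=1}^\infty2^{-n}x_n(g)
 =\lim_{n\to\infty}2^{-n}m_n(g)=\lim_{n\to\infty}2^{-n}\mu(h_n). \]
The first expression is a continuous linear functional of $x(g)\in X$, so
that $\chi$ is continuous. The last one shows that $\chi$ is a homomorphism,
and \eqref{eq:mexp} implies~(i).

The subgroup $K:=\{g\in G\colon\rho(h_1)=0\}$ corresponds under
\eqref{eq:Gchart} to a closed linear subspace of codimension~$2$. It is a
Lie subgroup with Lie algebra $\ker\lambda$, and $\exp_G$ restricts to an
exponential function of~$K$. Finally, \eqref{eq:coord} shows that $x(K)=X$,
so that $\chi(K)=\R$.
\end{proof}

\begin{cor}\label{cor:counter}
Consider the continuous unitary representation $\pi=e^{i\chi}$ of $G$ on
$V=\C$ and its restriction to~$K$. For both representations, every product
of generators is defined on all of $V$, but $V^1=\{0\}$. Moreover:
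\begin{description}
\item[\rm(i)] For $G$ and $v\ne0$, the map $z\mapsto\gen(z)v$ is continuous
but not additive. The Trotter product formula fails in~$G$.
\item[\rm(ii)] For $K$, all generators vanish although $\pi|_K$ is not
trivial. The subgroup generated by the image of $\exp_K$ is not dense in the
connected group~$K$.
\end{description}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:counter}(i), $\gen(z)$ is multiplication by
$i\zeta(\lambda(z))$. This is not additive in $z$, so that $G$ has no
non-zero $C^1$-vector. If $(\exp_G(z/n)\exp_G(z'/n))^n$ converged to
$\exp_G(z+z')$ for all $z,z'$, then applying $\chi$ would show that $\zeta$
is additive.

For $K$, the orbit map of a $C^1$-vector has derivative zero and is hence
constant. As $\chi(K)=\R$, this vector is~$0$. The image of $\exp_K$ lies in
the proper closed subgroup $K\cap\ker\chi$.
\end{proof}

\section{Perspectives}\label{sec:7}

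We close with two questions which the arguments above do not decide.

\begin{prob} (The Trotter property)
For a Fr\'echet--Lie group with an exponential function,
Corollary~\ref{cor:exp} reduces the validity of \eqref{eq:neeb} for all $k$
to the inclusion $\cD^1_\g\subseteq V^{\rm H}$. Does the Trotter product
formula alone imply this inclusion for all continuous representations?
\end{prob}

\begin{prob} (Moduli of continuity)
In Corollary~\ref{cor:exp}, every positive H\"older exponent suffices,
whereas continuity alone does not, by Corollary~\ref{cor:counter}. Is there
a modulus of continuity, weaker than all powers, which suffices for every
Fr\'echet--Lie group with an exponential function?
\end{prob}

\end{document}
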